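\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Zzz}{{\mathbb Z}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Type $B$ multitriangulations yield level degenerations of all
generic determinantal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the ideal of $t\times t$ minors of a generic $m\times n$
matrix has, for all $t\leq m\leq n$, a squarefree initial ideal that is
level and has the same Cohen--Macaulay type. The initial complex is an
induced subcomplex of the complex of centrally symmetric
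$(t-1)$-triangulations of a $2n$-gon, which generalizes Simion's
type~$B$ associahedron. The same method yields level degenerations of
all one-sided ladders whose rows have distinct lengths. Finally, we
prove that some initial ideal of the $t\times t$ minors preserves all
Betti numbers if and only if $t=1$, $t=m$ or $m=n=t+1$. This settles a
question of Conca, Ho\c{s}ten and Thomas for generic matrices.
\end{abstract}

\maketitle

\section{Introduction}

Ehrenborg, Hetyei and Readdy~\cite{EHR} realized Simion's type~$B$
associahedron~\cite{Simion} as a pulling triangulation of the boundary
of the Legendre polytope. This fact has an algebraic counterpart. The
join of Simion's sphere with a simplex is an initial complex of the
ideal of $2\times 2$ minors of a generic square
matrix~\cite{Soll-Welker}. Thus the type~$B$ associahedron provides a
degeneration that retains the Gorenstein property, which the usual
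staircase triangulation of a product of two simplices does not.

Betti numbers can only increase when we pass to an initial ideal. Conca,
Ho\c{s}ten and Thomas~\cite{CHT} asked when a classical ideal has an
initial ideal with the same Betti numbers, and when one can at least
preserve the Gorenstein property. Gorenstein initial ideals were found
for toric rings by Bruns and R\"omer~\cite{Bruns-Roemer}, for Pfaffians
by Jonsson and Welker~\cite{Jonsson-Welker}, and for certain symmetric
minors by Conca, De Negri and Welker~\cite{CDW}. For minors of any size
in a square matrix, Soll and Welker~\cite{Soll-Welker} proposed the
complex of type~$B$ multitriangulations. Their conjecture follows from
the work of Rubey and Stump~\cite{Rubey-Stump} and of Ceballos, Labb\'e
and Stump~\cite{CLS}.

For a rectangular matrix the determinantal ring is not Gorenstein, but
it is {\em level}, that is, its canonical module is generated in a
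single degree. Bisio~\cite{Bisio} recently constructed a level initial
ideal for the $2\times 2$ minors and compared Betti tables in that case.
In this paper we treat minors of every size. Let $I_{t}(X)$ denote the
ideal of $t\times t$ minors of a generic $m\times n$ matrix $X$ over an
arbitrary field $K$.

\begin{theorem}
\label{theorem_level}
For all $1\leq t\leq m\leq n$ the ideal $I_{t}(X)$ has a squarefree
initial ideal $J$, generated by the leading monomials of the minors,
such that $K[X]/J$ is level and has the same Cohen--Macaulay type as
$K[X]/I_{t}(X)$.
\end{theorem}

Thus the generators and the last module in the minimal free resolution
can always be preserved simultaneously. Our second theorem shows that
one can almost never preserve the entire resolution.

\begin{theorem}
\label{theorem_Betti}
Let $1\leq t\leq m\leq n$. The ideal $I_{t}(X)$ has an initial ideal
with the same Betti numbers if and only if $t=1$, $t=m$ or $m=n=t+1$. In
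all other cases, every term order increases the fourth or the fifth
Betti number of $K[X]/I_{t}(X)$.
\end{theorem}

The new part of Theorem~\ref{theorem_Betti} is the necessity, for all
$t$. The case of maximal minors is classical, and for the case
$m=n=t+1$ see~\cite{CHT}. Our proof of Theorem~\ref{theorem_level} takes
the square case as its starting point. We delete rows from the sphere of
Soll and Welker and determine the faces that are incompatible with all
deleted vertices. The method also applies to one-sided ladders with rows
of distinct lengths. It falls short of covering arbitrary ladders.

Section~\ref{section_preliminaries} collects the results we use on
multitriangulations, initial ideals and canonical modules. The
combinatorial core of the paper is a lemma on blocking a fan of
diagonals, proved in Section~\ref{section_blocking}. In
Section~\ref{section_level} we prove Theorem~\ref{theorem_level} and
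describe the generators of the canonical module. Ladders are treated in
Section~\ref{section_ladders}, and Theorem~\ref{theorem_Betti} is proved
in Section~\ref{section_Betti}. We close with some open questions.

\section{Preliminaries}
\label{section_preliminaries}

Throughout we write $k=t-1$. The case $t=1$ of both theorems is trivial,
so we assume $k\geq 1$.

\subsection{Multitriangulations of types $A$ and $B$}

We call any segment joining two vertices of a convex polygon a {\em
diagonal}, including the sides. Two diagonals {\em cross} if they have
four distinct endpoints which alternate around the polygon. An {\em
$r$-crossing} is a set of $r$ pairwise crossing diagonals. A diagonal is
{\em short} if fewer than $k$ vertices lie strictly on one of its two
sides. A short diagonal belongs to no $(k+1)$-crossing.

Let $\Delta^{A}_{N,k}$ be the simplicial complex whose faces are the
sets of diagonals of an $N$-gon containing no $(k+1)$-crossing. For a
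proof and the history of the next result, see~\cite{Serrano-Stump}.

\begin{theorem}
\label{theorem_A}
For $N\geq 2k+1$ the complex $\Delta^{A}_{N,k}$ is the join of the
simplex on the $kN$ short diagonals with a sphere of dimension
$k(N-2k-1)-1$.
\end{theorem}

Next label the vertices of a $2n$-gon by the integers modulo $2n$. For
an integer $i$ and $1\leq\ell\leq n$ define the {\em $B$-diagonal}
$$
\langle i,\ell\rangle=\{\{i,i+\ell\},\{i+n,i+\ell+n\}\}.
$$
It depends only on $\ell$ and on $i$ modulo $n$. It consists of a single
diameter when $\ell=n$, and of two noncrossing diagonals otherwise. It
is {\em short} when $\ell\leq k$. Let $\Delta^{B}_{n,k}$ be the complex
of all sets of $B$-diagonals whose union contains no $(k+1)$-crossing.
For $k=1$ this is the join of a simplex with Simion's type~$B$
associahedron.

We identify $\langle i,\ell\rangle$ with the entry $x_{i,i+\ell}$ of a
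generic $n\times n$ matrix, reading both indices modulo $n$. Up to a
cyclic relabeling of the rows, this is the identification used
in~\cite{Soll-Welker}. The following theorem combines the results
of~\cite{Soll-Welker,Rubey-Stump,CLS}; see~\cite[Corollary~2.14]{CLS}.

\begin{theorem}[Soll--Welker, Rubey--Stump, Ceballos--Labb\'e--Stump]
\label{theorem_B}
For $1\leq k<n$ the complex $\Delta^{B}_{n,k}$ is the join of the
simplex on the $kn$ short $B$-diagonals with a sphere of dimension
$k(n-k)-1$. There is a term order $\prec$ for which the
$(k+1)\times(k+1)$ minors of the generic $n\times n$ matrix form a
Gr\"obner basis, and their leading monomials generate the
Stanley--Reisner ideal of $\Delta^{B}_{n,k}$.
\end{theorem}

\subsection{Initial ideals of determinantal ideals}

The {\em $a$-invariant} $a(R)$ of a standard graded Cohen--Macaulay ring
$R$ is the degree of its Hilbert series as a rational function.
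Equivalently, $-a(R)$ is the least degree in which the canonical module
$\omega_{R}$ is nonzero. The {\em type} of $R$ is the minimal number of
generators of $\omega_{R}$. We need the following facts
from~\cite{Hochster-Eagon} and~\cite[Section~7.3]{Bruns-Herzog}.

\begin{theorem}
\label{theorem_classical}
For $1\leq k<m\leq n$ the ring $K[X]/I_{k+1}(X)$ is Cohen--Macaulay of
dimension $k(m+n-k)$, and its $a$-invariant is $-kn$.
\end{theorem}

\begin{theorem}[Conca--Varbaro~\cite{Conca-Varbaro}]
\label{theorem_CV}
Let $I$ be a homogeneous ideal in a polynomial ring $S$ with a
squarefree initial ideal $J$. If $S/I$ is Cohen--Macaulay then so is
$S/J$.
\end{theorem}

The rings $S/I$ and $S/J$ have the same Hilbert series. Moreover, for
any positive grading in which $I$ is homogeneous, the Betti numbers
satisfy
\begin{equation}
\label{equation_semicontinuity}
\beta_{i,\alpha}(S/I)\leq\beta_{i,\alpha}(S/J)
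\end{equation}
for every initial ideal $J$ and every degree $\alpha$;
see~\cite[Theorem~8.29]{Miller-Sturmfels}.

\begin{lemma}
\label{lemma_type}
If $J$ is an initial ideal of $I$ and $S/J$ is level, then $S/I$ is
level and has the same type.
\end{lemma}
\begin{proof}
By~\eqref{equation_semicontinuity} the ring $S/I$ is Cohen--Macaulay,
and the last module in its resolution is generated in one degree. The
type of a level ring is the last nonzero entry of its $h$-vector, which
is the same for both rings.
\end{proof}

We grade $K[X]$ by $\Zzz^{m}\times\Zzz^{n}$, recording the degree in
each row and in each column.

\begin{lemma}
\label{lemma_restriction}
Let $X'$ be a submatrix of $X$ and fix a term order on $K[X]$. Then
$\init(I_{t}(X'))=\init(I_{t}(X))\cap K[X']$. Furthermore, in every
multidegree supported on the rows and columns of $X'$, the ideals
$I_{t}(X)$ and $I_{t}(X')$ have the same Betti numbers, and so do their
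initial ideals.
\end{lemma}
\begin{proof}
A monomial of such a multidegree involves only entries of $X'$. Hence in
these multidegrees the two ideals coincide, as do the Koszul complexes
computing the Betti numbers.
\end{proof}

\subsection{The canonical module of a deletion}

Let $\Delta$ be a simplicial complex and $D$ a set of its vertices.
Write $\Delta-D$ for the subcomplex of faces disjoint from $D$.

\begin{definition}
A face $F$ of $\Delta$ {\em blocks} $D$ if $F\cup\{d\}$ is a nonface for
every $d\in D$.
\end{definition}

The next lemma is the standard description of the canonical module of a
quotient of a Gorenstein ring, written out for face rings.

\begin{lemma}
\label{lemma_deletion}
Suppose that $K[\Delta]$ is Gorenstein with $a$-invariant $a$, and that
$K[\Delta-D]$ is Cohen--Macaulay of the same dimension. Then the minimal
generators of the canonical module of $K[\Delta-D]$ correspond to the
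minimal faces $F$ that block $D$. The generator corresponding to $F$ has
degree $|F|-a$.
\end{lemma}
\begin{proof}
Let $R=K[\Delta]$ and let $Q$ be the ideal generated by the variables
$x_{d}$ with $d\in D$, so that $K[\Delta-D]=R/Q$.
By~\cite[Section~3.6]{Bruns-Herzog} we have
$$
\omega_{R/Q}\cong\Hom_{R}(R/Q,R(a))\cong(0:_{R}Q)(a).
$$
The annihilator of $Q$ is a monomial ideal. A nonzero monomial belongs
to it exactly when its support blocks $D$.
\end{proof}

The face ring of the join of a sphere with a simplex on $c$ vertices is
Gorenstein with $a$-invariant $-c$. Hence the lemma applies to both
$\Delta^{A}_{N,k}$ and $\Delta^{B}_{n,k}$.

\section{Blocking a fan of diagonals}
\label{section_blocking}

A set of diagonals might block each member of a fan by means of a
different $k$-crossing. The main result of this section is that a single
$k$-crossing always suffices. Crossings issuing from $k$ consecutive
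vertices also play a role in Jonsson's analysis of the facets of
$\Delta^{A}_{N,k}$~\cite{Jonsson}. Here we need a statement about
arbitrary faces.

\begin{lemma}
\label{lemma_blocking}
Label the vertices of a convex polygon $0,1,\ldots,N-1$ in cyclic order,
and let $k<s<N$. Let $G$ be a set of diagonals containing no
$(k+1)$-crossing. The following are equivalent:
\begin{enumerate}[(1)]
\item For each $j$ with $k<j\leq s$, the set $G\cup\{\{0,j\}\}$ contains
a $(k+1)$-crossing.
\item The set $G$ contains diagonals $\{1,b_{1}\},\ldots,\{k,b_{k}\}$
with $s<b_{1}<\cdots<b_{k}<N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The diagonals in (2) form a $(k+1)$-crossing together with each
$\{0,j\}$, so (2) implies (1). For the converse we use induction on $s$.
Since $\{0,s\}$ completes a $(k+1)$-crossing, the set $G$ contains
diagonals $\{a_{1},c_{1}\},\ldots,\{a_{k},c_{k}\}$ with
$$
0<a_{1}<\cdots<a_{k}<s<c_{1}<\cdots<c_{k}<N.
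$$
If $a_{k}=k$ then these diagonals satisfy (2). This is always the case
when $s=k+1$.

Otherwise $s>k+1$. Let $r$ be the least index with $a_{r}>r$, so that
$a_{i}=i$ for $i<r$. By induction, $G$ contains diagonals
$\{1,b_{1}\},\ldots,\{k,b_{k}\}$ with $s\leq b_{1}<\cdots<b_{k}<N$.
Suppose that $b_{r}<c_{r}$ and consider the $k+1$ diagonals
$$
\{1,b_{1}\},\ldots,\{r,b_{r}\},\{a_{r},c_{r}\},\ldots,\{a_{k},c_{k}\}.
$$
Their smaller endpoints increase and are less than $s$, while their
larger endpoints increase and are at least $s$. They form a
$(k+1)$-crossing in $G$, a contradiction. Hence $b_{r}\geq c_{r}$, and
the sequence $s,c_{1},\ldots,c_{r-1},b_{r},\ldots,b_{k}$ is strictly
increasing. Therefore the diagonals
$$
\{1,c_{1}\},\ldots,\{r-1,c_{r-1}\},\{r,b_{r}\},\ldots,\{k,b_{k}\}
$$
satisfy (2).
\end{proof}

We now transfer the lemma to type $B$. For a row index $\rho$ let
$$
D_{\rho}=\{\langle\rho,\ell\rangle\::\:k<\ell\leq n\}
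$$
be the set of entries in row $\rho$ that are not short.

\begin{definition}
A {\em screen} for the row $\rho$ is the set of $B$-diagonals containing
the diagonals $\{\rho+1,b_{1}\},\ldots,\{\rho+k,b_{k}\}$, for some
integers $\rho+n<b_{1}<\cdots<b_{k}<\rho+2n$.
\end{definition}

\begin{corollary}
\label{corollary_screen}
A face of $\Delta^{B}_{n,k}$ blocks $D_{\rho}$ if and only if it
contains a screen for the row $\rho$.
\end{corollary}
\begin{proof}
Let $G$ be the union of the $B$-diagonals in the face $F$. A crossing
uses at most one of the diagonals in $\langle\rho,\ell\rangle$, and the
set $G$ is centrally symmetric. Hence
$F\cup\{\langle\rho,\ell\rangle\}$ is a nonface exactly when
$G\cup\{\{\rho,\rho+\ell\}\}$ contains a $(k+1)$-crossing. Apply
Lemma~\ref{lemma_blocking} with $N=2n$ and $s=n$, giving the vertex
$\rho$ the label $0$.
\end{proof}

\section{The level property}
\label{section_level}

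Let $1\leq k<m\leq n$. Choose any set $A$ of $m$ rows of the generic
$n\times n$ matrix, and let $X$ be the submatrix formed by these rows.
Let $\Delta_{A}$ be the subcomplex of $\Delta^{B}_{n,k}$ induced on the
entries of $X$. The following theorem, together with
Lemma~\ref{lemma_type}, implies Theorem~\ref{theorem_level}.

\begin{theorem}
\label{theorem_generators}
The minors of size $k+1$ of $X$ form a Gr\"obner basis with respect to
the order $\prec$, and the initial complex is $\Delta_{A}$. The ring
$K[\Delta_{A}]$ is level. The minimal generators of its canonical module
correspond to those faces of $\Delta^{B}_{n,k}$ that are unions of
screens, one for each row $\rho\notin A$. Every such face has exactly
$k(n-m)$ elements.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{theorem_B} and
Lemma~\ref{lemma_restriction}, since a minor whose leading monomial lies
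in $K[X]$ is a minor of $X$. By Theorems~\ref{theorem_classical}
and~\ref{theorem_CV}, the ring $K[\Delta_{A}]$ is Cohen--Macaulay of
dimension $k(m+n-k)$ and has $a$-invariant $-kn$.

Let $D$ be the union of the sets $D_{\rho}$ over all $\rho\notin A$, and
set $\Gamma=\Delta^{B}_{n,k}-D$. Each row outside $A$ retains only its
$k$ short entries, and these are cone points. Hence $K[\Gamma]$ is a
polynomial ring in $k(n-m)$ variables over $K[\Delta_{A}]$. It is
therefore Cohen--Macaulay, and
\begin{align}
\dim K[\Gamma]&=k(m+n-k)+k(n-m)=k(2n-k),
\label{equation_dimension}\\
a(K[\Gamma])&=-kn-k(n-m).
\label{equation_a}
\end{align}
By Theorem~\ref{theorem_B} the ring $K[\Delta^{B}_{n,k}]$ is Gorenstein
with $a$-invariant $-kn$, and its dimension $kn+k(n-k)$ agrees
with~\eqref{equation_dimension}. Lemma~\ref{lemma_deletion} shows that
the canonical module of $K[\Gamma]$ has one minimal generator, of degree
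$|F|+kn$, for each minimal face $F$ that blocks $D$.

By~\eqref{equation_a} every face that blocks $D$ has at least $k(n-m)$
elements. On the other hand, by Corollary~\ref{corollary_screen} a face
blocks $D$ exactly when it contains a screen for each of the $n-m$ rows
outside $A$. The union of these screens has at most $k(n-m)$ elements.
It follows that the minimal faces that block $D$ are precisely the faces
that are such unions, and that each of them has $k(n-m)$ elements. Thus
$K[\Gamma]$ is level. Adjoining variables only shifts the degrees of the
generators of the canonical module by a constant, so the same
conclusions hold for $K[\Delta_{A}]$.
\end{proof}

In particular, the number of these faces depends only on $k$, $m$ and
$n$, and not on the positions of the deleted rows.

\begin{example}
{\rm
Let $k=2$, $m=3$ and $n=4$, and delete the row $\rho=0$. The polygon is
an octagon, and $D_{0}$ consists of the $B$-diagonals containing
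$\{0,3\}$ and $\{0,4\}$. The three screens arise from the crossings
$$
\{\{1,5\},\{2,6\}\},\qquad\{\{1,5\},\{2,7\}\},\qquad
\{\{1,6\},\{2,7\}\}.
$$
Each is a face of $\Delta^{B}_{4,2}$. They account for the three
generators of the canonical module of the ring of $3\times 4$ matrices
of rank at most $2$.
}
\end{example}

\section{Ladders with rows of distinct lengths}
\label{section_ladders}

A {\em one-sided ladder} $Y$ is a set of entries of a generic matrix
that forms a Ferrers shape. The ideal $I_{t}(Y)$ is generated by the
$t\times t$ minors all of whose entries lie in $Y$, and the ring
$K[Y]/I_{t}(Y)$ is Cohen--Macaulay~\cite{Herzog-Trung}. Place the shape
in the upper right corner of the matrix. By a theorem of Knutson and
Miller~\cite[Theorem~B]{Knutson-Miller}, applied with the order of the
columns reversed, these minors form a Gr\"obner basis for any term order
that selects their main diagonals. We call such an order {\em diagonal}.

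\begin{theorem}
\label{theorem_ladder}
Let $Y$ be a one-sided ladder whose rows have distinct lengths, and let
$J$ be the initial ideal of $I_{t}(Y)$ for a diagonal term order. Then
$K[Y]/J$ and $K[Y]/I_{t}(Y)$ are both level, and they have the same
type.
\end{theorem}
\begin{proof}
We may assume that $k=t-1\geq 1$ and that the ideal is nonzero. Since
the row lengths are distinct, we can label the rows so that
$$
Y=\{x_{a,b}\::\:a\in A,\ a<b\leq N\}
$$
for some $A\subseteq\{1,\ldots,N-1\}$. A minor in $Y$ has rows
$a_{0}<\cdots<a_{k}$ and columns $b_{0}<\cdots<b_{k}$ with
$a_{k}<b_{0}$. If we identify $x_{a,b}$ with the diagonal $\{a,b\}$ of
an $N$-gon, the generators of $J$ are exactly the $(k+1)$-crossings
in~$Y$.

Adding or removing variables that occur in no minor does not affect the
statement. Let $e$ be the $(k+1)$st smallest element of $A$. No minor
uses a column $b\leq e$, so we may replace the first $k$ row labels by
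$e-k,\ldots,e-1$. After shifting all labels we have
$\{1,\ldots,k+1\}\subseteq A$. No minor uses a row $a\geq N-k$, so we
may also assume that all these rows belong to $A$. Every missing row
$\rho$ then satisfies $k+2\leq\rho\leq N-k-1$.

Let $D$ be the set of diagonals $\{\rho,b\}$ such that $\rho$ is a
missing row and $\rho+k<b\leq N$. Set $\Gamma=\Delta^{A}_{N,k}-D$. The
remaining entries of the missing rows are short, so $K[\Gamma]$ is a
polynomial ring over $K[Y]/J$. By Theorem~\ref{theorem_CV} it is
Cohen--Macaulay. The short diagonals, together with all diagonals having
an endpoint in $\{1,\ldots,k\}$, form a face of $\Gamma$ with
$kN+k(N-2k-1)$ elements. Thus $\Gamma$ has the same dimension as
$\Delta^{A}_{N,k}$, and Lemma~\ref{lemma_deletion} applies.

Let $F$ be a minimal face that blocks $D$. Use
Lemma~\ref{lemma_blocking} at the vertex $\rho$ with $s=N-\rho$. It
shows that $F$ is the union, over the missing rows $\rho$, of sets
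$$
C_{\rho}=\{\{c^{\rho}_{1},\rho+1\},\ldots,\{c^{\rho}_{k},\rho+k\}\},
\qquad 1\leq c^{\rho}_{1}<\cdots<c^{\rho}_{k}<\rho.
$$
We claim that these sets are pairwise disjoint. Suppose that
$\rho<\sigma$, and that $C_{\rho}$ and $C_{\sigma}$ share a diagonal
with larger endpoint $v$. Then $\sigma<v\leq\rho+k$. Take the diagonals
of $C_{\rho}$ with larger endpoints $\sigma,\ldots,v$, followed by those
of $C_{\sigma}$ with larger endpoints $v+1,\ldots,\sigma+k$. Because of
the shared diagonal, the smaller endpoints of these $k+1$ diagonals
increase. They are also all less than $\sigma$. We obtain a
$(k+1)$-crossing in $F$, which proves the claim.

Hence $|F|$ is $k$ times the number of missing rows, independently of
$F$. Therefore $K[Y]/J$ is level, and Lemma~\ref{lemma_type} completes
the proof.
\end{proof}

\section{Preserving all Betti numbers}
\label{section_Betti}

In this section we prove Theorem~\ref{theorem_Betti}. Let $X'$ be a
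generic $(t+1)\times(t+1)$ matrix and $S'=K[X']$. The ideal $I_{t}(X')$
has codimension $4$. Gulliksen and Neg\aa rd~\cite{Gulliksen-Negard}
showed that its quotient has a minimal free resolution of length $4$
ending in $S'(-2t-2)$.

Fix a term order. Call an entry of a submatrix {\em active} in that
submatrix if it divides the leading monomial of one of its $t\times t$
minors.

\begin{lemma}
\label{lemma_active}
In a submatrix with $t+1$ rows and at least $t$ columns, each column
contains at least two active entries.
\end{lemma}
\begin{proof}
A minor using the given column yields an active entry in that column,
say in row $i$. A minor using the column and omitting row $i$ yields a
second one.
\end{proof}

\begin{proposition}
\label{proposition_two}
Let $J'$ be an initial ideal of $I_{t}(X')$ such that $S'/J'$ is
Gorenstein. Then each row and each column of $X'$ contains exactly two
active entries.
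\end{proposition}
\begin{proof}
Consider the minimal free resolution of $S'/J'$, graded by monomials.
Its last module has rank one, with degree given by a monomial $u$. The
total degree of $u$ is determined by the Hilbert series, so it equals
$2t+2$. The resolution is self-dual. Thus for each minimal generator $g$
of $J'$, the quotient $u/g$ is the degree of a basis element of the
third module. In particular, $g$ divides $u$.

The leading monomials of the minors are minimal generators of $J'$.
Hence there are at most $2t+2$ active entries. By
Lemma~\ref{lemma_active} and its transpose, each of the $t+1$ columns
and each of the $t+1$ rows contains at least two of them.
\end{proof}

\begin{proposition}
\label{proposition_obstruction}
Let $t\geq 2$ and let $X$ be a generic $(t+1)\times(t+2)$ matrix. For
every term order there is a $(t+1)\times(t+1)$ submatrix $X'$ such that
$K[X']/\init(I_{t}(X'))$ is not Gorenstein.
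\end{proposition}
\begin{proof}
Assume the contrary, and let $X_{j}$ be the submatrix omitting column
$j$. For each column $c\neq j$, Proposition~\ref{proposition_two} gives
a pair $e_{j}(c)$ of rows, namely those whose entries in column $c$ are
active in $X_{j}$.

We claim that $e_{j}(c)$ does not depend on $j$. Let $c$, $j$ and $j'$
be distinct. By Lemma~\ref{lemma_active}, column $c$ has at least two
entries that are active in the submatrix omitting both $j$ and $j'$.
These entries are active in $X_{j}$ and in $X_{j'}$, so
$e_{j}(c)=e_{j'}(c)$. Denote the common pair by $e(c)$.

The pairs $e(c)$ are the $t+2$ edges of a loopless multigraph on the
$t+1$ rows. By Proposition~\ref{proposition_two}, deleting any one edge
leaves all vertices with degree two. Hence every edge joins the only two
vertices of degree three. Since $t+1\geq 3$ there is a further vertex.
It has degree zero, a contradiction.
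\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_Betti}]
Suppose first that none of the three conditions holds. Then $t\geq 2$,
$m\geq t+1$ and $n\geq t+2$. Assume that some term order preserves the
fourth and fifth Betti numbers. By~\eqref{equation_semicontinuity} it
preserves them in every multidegree. By Lemma~\ref{lemma_restriction},
for every $(t+1)\times(t+1)$ submatrix $X'$ the ring
$K[X']/\init(I_{t}(X'))$ has $\beta_{4}=1$ and $\beta_{5}=0$. Since its
codimension is $4$, it is Gorenstein. This contradicts
Proposition~\ref{proposition_obstruction}, applied to a
$(t+1)\times(t+2)$ submatrix of~$X$.

For completeness we derive the converse from
Theorem~\ref{theorem_level}. The case $t=1$ is trivial, so let
$t\geq 2$ and let $J$ be the initial ideal given by that theorem. If
$t=m$ then both quotient rings are Cohen--Macaulay, and by
Theorem~\ref{theorem_classical} their regularity is
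$k(n+1)-kn=t-1$. Hence both ideals have linear resolutions. If
$m=n=t+1$ then both quotients are Gorenstein of codimension $4$, with
first shifts $t$ and last shift $2t+2$. By self-duality the third shifts
equal $t+2$. The second shifts are at least $t+1$, and by self-duality
they are also at most $t+1$. In either case the two resolutions are pure
with the same shifts, so the common Hilbert series determines their
Betti numbers.
\end{proof}

\section{Concluding Remarks}

Square matrices and staircases are the two extreme Gorenstein one-sided
ladders. Their Gorenstein degenerations are the multitriangulation
complexes of types $B$ and $A$, respectively. We have not been able to
treat the ladders between these extremes. Does every Gorenstein
one-sided ladder have an initial complex that is the join of a simplex
and a sphere? Such spheres would interpolate between the two types, and
deleting rows from them might give a common generalization of
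Theorems~\ref{theorem_level} and~\ref{theorem_ladder}.

Theorem~\ref{theorem_generators} gives a level degeneration for each
choice of the set $A$ of rows. How do the intermediate Betti numbers
depend on $A$? More generally, what is the least possible increase in
the Betti numbers over all term orders?

Finally, is there an analogue of Theorem~\ref{theorem_Betti} for
Pfaffians and for minors of a symmetric matrix?

\newcommand{\journal}[6]{{\sc #1,} #2, {\it #3} {\bf #4} (#5), #6.}
\newcommand{\book}[4]{{\sc #1,} ``#2,'' #3, #4.}

\end{document}
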